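# A short proof of Dyckerhoff's convergence theorems for depths and depth-trimmed regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyckerhoff gave conditions under which pointwise and uniform convergence of depth functions, and pointwise and locally uniform Hausdorff convergence of their trimmed regions, imply one another. We give a short, self-contained proof of all these implications, including the statements at the maximal level. The proof passes through a single Lévy-type relation between functions, which can be verified on finitely many levels or on finitely many points. It also shows that convergence on a dense set of levels or points is enough.

## 1. The theorem

Let $f,f_1,f_2,\ldots:\mathbb R^d\to[0,\infty)$, and define the *regions*
$$K_a=\{f\ge a\},\qquad K_a^n=\{f_n\ge a\}.$$
We assume throughout that for $a>0$ these sets are compact and connected, or empty. The functions are then upper semicontinuous, vanish at infinity, and attain their maxima. We also assume $m:=\max f>0$.

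This covers the setting of Dyckerhoff [2], where $f=D(\cdot\,|\,P)$ and $f_n=D(\cdot\,|\,P_n)$ for a depth $D$. His axioms make the regions compact and star-shaped, and he too excludes $m=0$ (see his proof of Theorem 4.4).

Write $\|\cdot\|$ for the supremum norm, $B_r$ for the closed ball of radius $r$ about $0$, and $\delta_H$ for the Hausdorff distance. The convergence conditions are those of [2]:

- **(PtwD), (ComD), (UniD):** $f_n\to f$ pointwise, uniformly on compact sets, and uniformly, respectively.
- **(PtwR):** $\delta_H(K_a^n,K_a)\to0$ for every $a\in(0,m)$.
- **(ComR):** this convergence is uniform on every compact interval in $(0,m)$.
- **(RC):** $\limsup_n\max f_n\le m$.

Hausdorff convergence includes the assertion that the sets are eventually non-empty. We use three structural hypotheses:

- **(Cvx)** Convexity: all regions $K_a$ and $K_a^n$ are convex.
- **(SM)** Strict monotonicity: $K_a=\operatorname{cl}\{f>a\}$ for $0<a<m$.
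- **(FD)** Full dimension: $K_a$ has non-empty interior for $0<a<m$.

Full dimension is a standing assumption in [2, Section 4]. Here it is assumed only where stated.

**Theorem.**

**A.** *Assume (SM). Then each of the following implies (ComR): (i) (PtwR); (ii) (UniD); (iii) (PtwD) together with (Cvx) and (FD).*

**B.** *Assume (Cvx) and (RC), and let $f$ be continuous. Then each of (PtwD) and (PtwR) implies (UniD).*

**C.** *Consider the inclusions*
$$K_{a+\varepsilon}\subset K_a^n\subset K_{a-\varepsilon}.\tag{1}$$
*The following are equivalent:*

- *(i) (UniD);*
- *(ii) (ComD);*
- *(iii) for all $\alpha,\varepsilon>0$, eventually (1) holds for all $a\ge\alpha$;*
- *(iv) (RC) holds, and for every $\varepsilon>0$ and compact interval $I\subset(0,m)$, eventually (1) holds for all $a\in I$.*

**D.** *Assume (ComR). Suppose either that $\delta_H(K_m^n,K_m)\to0$, or that $K_m$ is a singleton and $K_m^n$ is eventually non-empty. Then $\delta_H(K_a^n,K_a)\to0$ uniformly on every compact interval in $(0,m]$.*

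*In A and B it suffices to assume (PtwD) on a dense subset of $\mathbb R^d$, or (PtwR) on a dense subset of $(0,m)$.*

Together with the trivial implications (UniD) ⇒ (PtwD) and (ComR) ⇒ (PtwR), this gives the main results of [2]:

| Theorem in [2] | Statement | Follows from |
|---|---|---|
| 4.2 | (Cvx), (SM), (FD): (PtwD) ⇒ (PtwR), with the clause on level $m$ | A(iii), D |
| 4.3 | (Cvx), continuity, (RC): (PtwR) ⇒ (PtwD) | B |
| 4.4 | Four forms of uniform convergence | C |
| 4.5 | (SM): (ComD) ⇒ (ComR), with the clause on level $m$ | C, A(ii), D |
| 4.6 | (Cvx), continuity, (RC): (ComR) ⇒ (UniD) | B |
| 4.7 | (SM): (PtwR) ⇔ (ComR), with the clause on level $m$ | A(i), D |
| 4.8 | (Cvx), continuity: (PtwD) and (RC) ⇔ (UniD) | B, C |

The auxiliary Theorem 4.1 of [2] is not needed; see Remark 4.

## 2. Previous work and what is new

He and Wang [4] proved convergence of depth contours, mainly for elliptical distributions. Zuo and Serfling [11] treated general depths and proved C(ii) ⇒ C(iii). The full system of implications is due to Dyckerhoff [2], and his is the only proof of it that I know.

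That proof treats the theorems one at a time. It uses a characterization of the continuity of $a\mapsto K_a$, a proposition on continuous convergence, and four quoted results on Hausdorff limits. The two implications that start from (PtwD) each require an argument by contradiction, with subsequences and limits of moving simplices.

Our intermediate notion is Hausdorff convergence of hypographs, known in fuzzy set theory as convergence in Kloeden's endograph metric [6]. The link between convergence of hypographs and convergence of level sets is well studied; see Beer, Rockafellar and Wets [1], Rojas-Medar and Román-Flores [9, 10], and Huang [5]. Steps 1 and 4 below are direct proofs of facts of this kind, and I claim no novelty for their content. Such facts do not by themselves connect the regions with pointwise or uniform convergence of the function values.

Other ideas are borrowed as well. The finite grid is Pólya's device for distribution functions [7]. The shrunken simplex in Step 2 comes from the line segment principle [8, Theorem 6.1]. Step 3 imitates the classical bound of the Kolmogorov distance by the Lévy distance (see [3]). None of the cited results is used in the proof.

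The contribution is the following.

1. **A shorter proof.** The six theorems 4.2, 4.3 and 4.5–4.8 reduce to four short steps, plus C and D. One symmetric estimate on a finite set (Step 2) replaces both arguments with moving simplices. The condition (RC) is handled once, by truncation. Apart from elementary topology, the only tool is the separation of a point from a convex set.
2. **Slightly stronger statements than in [2].** Dense sets of points or levels suffice. The singleton hypothesis in Theorem 4.7 is unnecessary. Full dimension has to be assumed in only one implication, where it cannot be dropped (Remark 3).

## 3. Proof

### Truncation and closeness

Put $g_n=\min(f_n,m)$. Then $\{g_n\ge a\}$ equals $K_a^n$ for $a\le m$ and is empty for $a>m$. Moreover,
$$|g_n-f|\le|f_n-f|,\qquad\text{and}\qquad \text{(RC)}\iff\|f_n-g_n\|\to0.\tag{2}$$

Call two non-negative functions *$\varepsilon$-close* if, for each ordering $(u,v)$ of the pair, every $x\in\mathbb R^d$ has a *partner* $y$ with
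$$|y-x|\le\varepsilon\qquad\text{and}\qquad v(y)\ge u(x)-\varepsilon .$$
A point with $u(x)\le\varepsilon$ is its own partner. The proof turns on the following condition.

> **(L)** For every $\varepsilon>0$, the functions $g_n$ and $f$ are eventually $\varepsilon$-close.

By (2), (UniD) implies (L): take $y=x$. Steps 1 and 2 derive (L) from the two pointwise conditions, and Steps 3 and 4 derive the two uniform conditions from (L).

In Steps 1 and 2, $(u,v)$ is either $(f,g_n)$ or $(g_n,f)$, so $u\le m$.

### Step 1. Finitely many levels

*If $\delta_H(K_a^n,K_a)\to0$ for all $a$ in a dense subset of $(0,m)$, then (L) holds.*

*Proof.* Given $\varepsilon>0$, choose a finite set $A$ of such levels that meets every interval $[s-\varepsilon,s]$ with $\varepsilon<s\le m$. For large $n$ we have $\delta_H(K_a^n,K_a)\le\varepsilon$ for all $a\in A$.

If $u(x)>\varepsilon$, pick $a\in A\cap[u(x)-\varepsilon,u(x)]$. Then $x\in\{u\ge a\}$, so some $y\in\{v\ge a\}$ lies within $\varepsilon$ of $x$. This $y$ is a partner of $x$. ∎

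### Step 2. Finitely many points

*Assume (Cvx) and (FD). If $f_n\to f$ pointwise on a dense set $E\subset\mathbb R^d$, then (L) holds.*

*Proof.* Fix $0<\varepsilon<m$. By (FD), $K_{m-\varepsilon}$ contains a $d$-dimensional simplex $S$ with vertices in $E$. Translate so that $0\in S$. Choose $R>\varepsilon$ such that $S\subset B_R$ and $f(y)<\varepsilon$ whenever $|y|\ge R-\varepsilon$. Put $t=\varepsilon/(2R)$.

Choose a finite set $F\subset E$ that contains the vertices of $S$ and meets every translate $z+tS$ with $|z|\le R$. This is possible because these translates lie in $B_{2R}$ and contain balls of one fixed radius. For large $n$ we have $|g_n-f|\le\varepsilon$ on $F$. We show that $g_n$ and $f$ are then $4\varepsilon$-close.

Given $x$, let $x'=x$ if $|x|\le R$, and $x'=Rx/|x|$ otherwise. The convex set
$$C=\{u\ge u(x)-2\varepsilon\}$$
contains $x$. It also contains the vertices of $S$, where $u\ge m-2\varepsilon$. Hence it contains $S$, the point $x'\in[0,x]$, and the set $(1-t)x'+tS$. This last set contains a point $y\in F$, and
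$$u(y)\ge u(x)-2\varepsilon,\qquad |y-x'|\le 2Rt=\varepsilon .$$

- If $|x|\le R$, then $v(y)\ge u(y)-\varepsilon\ge u(x)-3\varepsilon$, so $y$ is a partner of $x$.
- If $|x|>R$, then $|y|\ge R-\varepsilon$. Thus $u(x)\le u(y)+2\varepsilon\le f(y)+3\varepsilon<4\varepsilon$, and $x$ is its own partner. ∎

### Step 3. From (L) to the functions

*Assume (Cvx), and let $f$ be continuous. Then (L) implies $\|g_n-f\|\to0$.*

*Proof.* Since $f$ vanishes at infinity, it is uniformly continuous. Let $\omega$ be its modulus of continuity. It suffices to show that if $g_n$ and $f$ are $\varepsilon$-close, then
$$\|g_n-f\|\le\varepsilon+\omega(\varepsilon).$$

Fix $x$. A partner $y$ of $x$ gives $g_n(x)\le f(y)+\varepsilon\le f(x)+\omega(\varepsilon)+\varepsilon$.

For the lower bound, note that the convex set $\{g_n>g_n(x)\}$ does not contain $x$. So it lies in a half-space $\{y:\langle y-x,e\rangle\le0\}$ with $|e|=1$. For $s>\varepsilon$, a partner $y$ of $x+se$ lies outside this half-space, whence
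$$g_n(x)\ge g_n(y)\ge f(x+se)-\varepsilon .$$
Letting $s\downarrow\varepsilon$ gives $g_n(x)\ge f(x)-\omega(\varepsilon)-\varepsilon$. ∎

### Step 4. From (L) to the regions

*Assume (SM). Then (L) implies (ComR).*

*Proof.* Fix $[\alpha,\beta]\subset(0,m)$ and $\eta>0$, and put $\varphi(x)=\sup_{|y-x|<\eta}f(y)$. Each set $\{\varphi>s\}$ is a union of open balls, so $\varphi$ is lower semicontinuous. Hence so is $\varphi-\min(f,\beta)$. This function is positive at every $x\in K_{\alpha/2}$, by (SM) at the level $\min(f(x),\beta)$. It therefore has a minimum $c>0$ on the compact set $K_{\alpha/2}$.

Let $0<\varepsilon<\min(\alpha/2,c/2,\eta)$ and $a\in[\alpha,\beta]$. On $K_{a-\varepsilon}$ we have $\varphi\ge a-\varepsilon+c>a+\varepsilon$. Thus
$$K_{a-\varepsilon}\subset K_{a+\varepsilon}+B_\eta .$$
Once $g_n$ and $f$ are $\varepsilon$-close, it follows that
$$K_a\subset K_{a+\varepsilon}+B_\eta\subset K_a^n+B_{2\eta},
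\qquad
K_a^n\subset K_{a-\varepsilon}+B_\eta\subset K_a+B_{2\eta}.$$
So $K_a^n\ne\emptyset$ and $\delta_H(K_a^n,K_a)\le2\eta$ for all $a\in[\alpha,\beta]$. ∎

### Proof of A and B

Each hypothesis in A gives (L): (i) by Step 1, (ii) by (2), and (iii) by Step 2. Step 4 then gives (ComR).

In B, (FD) is automatic, because $\{f>a\}$ is open and non-empty for $a<m$. Step 1 or Step 2 gives (L), and Step 3 with (2) gives (UniD).

Steps 1 and 2 used only dense sets, which proves the last sentence of the theorem. ∎

### Proof of C

The implications (i) ⇒ (ii) and (i) ⇒ (iii) are immediate. So is (iii) ⇒ (iv), since (1) at $a=m+2\varepsilon$ gives $K^n_{m+2\varepsilon}=\emptyset$.

(ii) ⇒ (i). Let $0<\varepsilon<m/3$, and take a closed ball $B$ whose interior contains $K_\varepsilon$. Eventually $|f_n-f|\le\varepsilon$ on $B$. The connected set $K^n_{2\varepsilon}$ then contains $K_m$ and misses $\partial B$, so it lies in $B$. Outside $B$, both $f$ and $f_n$ take values in $[0,2\varepsilon)$. Hence $\|f_n-f\|\le2\varepsilon$.

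(iv) ⇒ (i). Let $0<\varepsilon<m/2$, and let $n$ be so large that (1) holds on $[\varepsilon,m-\varepsilon]$. If $f(x)\ge2\varepsilon$, the first inclusion at $a=f(x)-\varepsilon$ gives $g_n(x)\ge f(x)-\varepsilon$. If $g_n(x)\ge2\varepsilon$, the second at $a=g_n(x)-\varepsilon$ gives $f(x)\ge g_n(x)-2\varepsilon$. Both functions are non-negative, so $\|g_n-f\|\le2\varepsilon$. Now apply (2). ∎

### Proof of D

Let $\eta>0$. The compact sets $K_b$ decrease to $K_m$ as $b\uparrow m$, so $K_b\subset K_m+B_\eta$ for some $b\in(0,m)$. Eventually
$$K_b^n\subset K_m+B_{2\eta}\qquad\text{and}\qquad K_m\subset K_m^n+B_{2\eta}.$$
The first inclusion follows from (ComR). The second is clear if $\delta_H(K_m^n,K_m)\to0$. In the singleton case it follows from the first, since $\emptyset\ne K_m^n\subset K_b^n$.

For every $a\in[b,m]$ we obtain
$$K_a^n\subset K_b^n\subset K_a+B_{2\eta},\qquad K_a\subset K_b\subset K_a^n+B_{3\eta}.$$
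Thus $\delta_H(K_a^n,K_a)\le3\eta$ on $[b,m]$. The levels below $b$ are covered by (ComR). ∎

## 4. Remarks

**1. Random depths.** Suppose that $D(x\,|\,P_n)\to D(x\,|\,P)$ almost surely for each fixed $x$, as a strong law typically provides. The exceptional null set may depend on $x$, whereas "(PtwD) almost surely" in [2, Corollary 4.1] asks for one null set for all $x$. Taking $E=\mathbb Q^d$ shows that the weaker assumption suffices for the almost sure versions of A and B. The same applies to regions, using rational levels.

**2. The role of (RC).** If (RC) is omitted from B, the proof still gives $\|\min(f_n,m)-f\|\to0$. So an overshoot of the maximum is the only possible obstruction to uniform convergence in B.

**3. Full dimension is needed in A(iii).** Let $d\ge2$ and let $f$ be the indicator of $\{0\}$. Let $f_n$ be the indicator of the segment $[0,e_n]$, where the $e_n$ are distinct unit vectors. Then (Cvx), (SM) and (PtwD) hold, but $\delta_H(K_a^n,K_a)=1$ for all $n$ and all $a\in(0,1)$. The supplement to [2] gives examples showing the need for continuity and for (SM).

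**4. Theorem 4.1 of [2].** It states that (PtwD) is equivalent to the set-theoretic inclusions
$$\{f>a\}\subset\liminf_n K_a^n\subset\limsup_n K_a^n\subset K_a\qquad(a\ge0).$$
At a point $x$, these say that $f(x)>a$ forces $f_n(x)\ge a$ eventually, and that $f(x)<a$ forces $f_n(x)<a$ eventually. For non-negative numbers, requiring this for all $a\ge0$ is exactly the statement $f_n(x)\to f(x)$.
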